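\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\#\mathrm{W[1]}}
\newcommand{\Ind}{\#\mathsf{IndSub}}
\newcommand{\Clq}{\#\mathsf{Clique}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Iso}{\mathsf{Iso}}

\title{Counting Induced Subgraphs:\\ A Direct Approach to \#W[1]-hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph property $\Phi$, the problem $\Ind(\Phi)$ asks how many $k$-vertex induced subgraphs of a graph satisfy $\Phi$. Roth and Schmitt [IPEC~18] proved $\W$-hardness, with a tight lower bound under the Exponential Time Hypothesis (ETH), for four families of properties closed under edge removal. We give an elementary proof of about one page that treats all non-trivial properties of this kind at once. That generality is known: the simplest earlier proofs, by Curticapean and Neuen and by D\"oring, Marx and Wellnitz [SODA~25], pass through a change of basis and through colored intermediate problems. We replace these steps by one identity, which says that an alternating sum of values of $\Ind(\Phi)$ is a constant times the number of ordered cliques of the input graph. The identity is proved by toggling one edge, and a classical argument of Rivest and Vuillemin makes the constant odd. The same identity gives short proofs of Roth and Schmitt's results on non-monotone properties.
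\end{abstract}

\section{Introduction}

In the parameterized theory of counting developed by Flum and Grohe~\cite{FG}, the basic hard problem is $\Clq$: given a graph $G$ and a number $\ell$, count the cliques of size $\ell$ in $G$. Jerrum and Meeks~\cite{JM} began the study of what happens when being a clique is replaced by another graph property $\Phi$. The resulting problem $\Ind(\Phi)$ asks, given $G$ and $k$, for the number
\[
\Ind(\Phi,k,G):=\sum_{S\subseteq V(G),\ \#S=k}\Phi(G[S])\,.
\]

Roth and Schmitt~\cite{RS} considered \emph{monotone} properties, those preserved by deleting edges. They expanded this number into homomorphism counts, following Curticapean, Dell and Marx~\cite{CDM}, and recognized one coefficient as a normalized reduced Euler characteristic. They then showed that this coefficient is often non-zero, using Smith's fixed-point theorem and a result of Chakrabarti, Khot and Shi~\cite{CKS}. Later proofs are simpler and more general, but they too expand the count in another basis and then isolate a hard term.

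The aim of this paper is to show that no expansion is needed. The number of cliques can be read off directly from values of $\Ind(\Phi)$.

\subsection{Results and techniques}

Split $k=2m$ labeled vertices into two halves, and let $B$ consist of the $m^2$ edges between the halves. For a graph $D$ on these vertices with no edge in $B$, put
\begin{equation}\label{eq:sigma}
\sigma(D):=\sum_{A\subseteq B}(-1)^{\#A}\,\Phi(D\cup A)\,.
\end{equation}
All our results come from the following identity, which holds for every $\Phi$.

\begin{theorem}[Intuitive version]\label{thm:intuitive}
From $D$, a graph $G$ and a number $\ell\le m$ one can construct graphs $G_A$, one for each $A\subseteq B$, such that the alternating sum of the values $\Ind(\Phi,k,G_A)$ is $\sigma(D)$ times the number of ordered $\ell$-cliques of $G$.
\end{theorem}

The graphs $G_A$ share a vertex set made of $k$ copies of $V(G)$. A set of $k$ vertices survives the alternating sum only if it is affected by every edge of $B$. This one condition forces the set to take exactly one vertex from each copy, and also forces those vertices to describe a clique.

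For monotone properties, a short parity argument provides a graph $D$ with $\sigma(D)\neq0$. This gives the main theorem.

\begin{theorem}\label{thm:main}
For every non-trivial monotone graph property $\Phi$, the problem $\Ind(\Phi)$ is $\W$-hard. If it has an algorithm with running time $f(k)\cdot n^{o(k)}$ for a computable $f$, then $\Clq$ has one with running time $f'(\ell)\cdot n^{o(\ell)}$ for a computable $f'$, and ETH fails.
\end{theorem}

The main theorem of Roth and Schmitt~\cite[Theorem~5]{RS} is the special case in which $\Phi$ also meets one of four conditions:
\begin{enumerate}
\item it fails on odd cycles;
\item it holds on odd anti-holes;
\item it is the property of not being $c$-edge-connected, for a fixed $c$;
\item it is the property of admitting no homomorphism from a fixed graph $F$.
\end{enumerate}
Our proof does not use these conditions. Recent preprints announce a refutation of ETH (see~\cite{MIT}), which would make the ETH clause vacuous. We make no use of them, and the implication for $\Clq$ in Theorem~\ref{thm:main} is unconditional.

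The identity also covers the non-monotone properties of~\cite[Theorem~6]{RS}. Let $\Mod[q,\mathcal Q]$ hold on a graph if its number of edges, reduced modulo $q$, lies in $\mathcal Q$. Let $\Iso[F]$ hold on a graph if one of its connected components is isomorphic to $F$.

\begin{theorem}\label{thm:nonmono}
The conclusions of Theorem~\ref{thm:main} hold for $\Mod[q,\mathcal Q]$ whenever $q\ge2$ and $\emptyset\neq\mathcal Q\subsetneq\{0,\dots,q-1\}$, and for $\Iso[F]$ whenever $F$ is connected.
\end{theorem}

\subsection{Related work}

The statements of Theorems~\ref{thm:main} and~\ref{thm:nonmono} are not new. D\"orfler, Roth, Schmitt and Wellnitz~\cite{DRSW} treated properties that distinguish the edgeless graph from the biclique $K_{m,m}$ for prime powers $m$. Their \emph{alternating enumerator} of the biclique is our $\sigma(\emptyset)$, and our encoding of cliques by bicliques is a variant of theirs. Theorem~\ref{thm:main} follows from work of D\"oring, Marx and Wellnitz~\cite{DMW24}. Properties that depend only on the number of edges, which include composite moduli $q$, are treated in~\cite{RSW,CN}.

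The closest earlier proofs, and the simplest we know of, are the following two. Both also handle modular counting and certain graph parameters, which we do not consider.
\begin{itemize}
\item Curticapean and Neuen~\cite{CN} expand $\Ind(\Phi,k,G)$ into subgraph counts. Adapting arguments of Rivest and Vuillemin~\cite{RV} and of Dodis and Khanna~\cite{DK}, they find a term whose pattern contains a large biclique. They isolate the colorful copies of this pattern by inclusion-exclusion over both vertex colors and edge colors, and then use the hardness of counting such copies.
\item D\"oring, Marx and Wellnitz~\cite{DMW25} find such a pattern among the fixed points of a Sylow subgroup. They then reduce from $\Clq$ to color-prescribed homomorphisms, from there to color-prescribed induced subgraphs, and from there to $\Ind(\Phi)$.
\end{itemize}
Curticapean and Liu~\cite{CL} recently gave a more direct reduction for properties that restrict to a Boolean OR on the edges of a clique. Their fixed ``scaffold'' plays the role of our $D$, and they remark that a restriction of full degree would suffice in principle. Their reduction goes through colorful versions of both problems.

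Our parity argument (Lemma~\ref{lem:odd}) is that of Rivest and Vuillemin, and we claim no credit for it. Our contribution is Theorem~\ref{thm:intuitive}. Its single cancellation does the work of the change of basis, the isolation of a term, the removal of colors and the padding of the clique size.

Section~\ref{sec:prelims} fixes notation. The whole proof of Theorem~\ref{thm:main} consists of Section~\ref{sec:identity} and Lemma~\ref{lem:odd} in Section~\ref{sec:mono}. Theorem~\ref{thm:nonmono} is proved in Section~\ref{sec:nonmono}.

\section{Preliminaries}\label{sec:prelims}

We write $\#S$ for the size of a set $S$ and put $[k]:=\{0,\dots,k-1\}$. A set $\mathcal M$ of positive integers is \emph{dense} if there is a constant $c$ such that $\mathcal M$ meets the interval from $\ell$ to $c\ell$ for every integer $\ell\ge1$.

\paragraph{Graph theory}
Graphs are finite, simple and undirected, and $n$ denotes the number of vertices of the input graph. We identify a graph on the vertex set $[k]$ with its set of edges. A \emph{graph property} is a computable, isomorphism-invariant map $\Phi$ from graphs to $\{0,1\}$. It is \emph{monotone} if deleting edges never changes its value from $1$ to $0$. A monotone property is \emph{non-trivial} if, for all sufficiently large $k$, it holds on the edgeless graph with $k$ vertices and fails on $K_k$. This includes the convention of~\cite{RS}, where monotone properties are assumed to hold on all edgeless graphs.

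\paragraph{Parameterized counting complexity}
The parameter of $\Ind(\Phi)$ is $k$ and that of $\Clq$ is $\ell$. We write $\Clq(\ell,G)$ for the number of $\ell$-cliques in $G$. A problem is \emph{$\W$-hard} if an oracle for it allows us to solve $\Clq$ in time $h(\ell)\cdot n^{O(1)}$, using only queries with parameter at most $h(\ell)$, for some computable $h$. We cite one result, and use it only for the ETH clause.

\begin{theorem}[Chen, Huang, Kanj and Xia~\cite{CHKX}]\label{thm:eth}
If the existence of an $\ell$-clique in an $n$-vertex graph can be decided in time $f(\ell)\cdot n^{o(\ell)}$ for a computable $f$, then ETH fails.
\end{theorem}

\section{An alternating sum that counts cliques}\label{sec:identity}

Let $k=2m$, let $L:=\{0,\dots,m-1\}$ and $R:=\{m,\dots,2m-1\}$, and let $B$ be the set of all edges between $L$ and $R$. A \emph{base} is a graph $D$ on $[k]$ with $D\cap B=\emptyset$, and $\sigma(D)$ is defined by~\eqref{eq:sigma}.

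Fix a base $D$, a graph $G$ and a number $\ell$ with $1\le\ell\le m$. Call two elements $(i,u)$ and $(j,v)$ of $[k]\times V(G)$ \emph{compatible} if
\[
\bigl(i\equiv j\ (\mathrm{mod}\ \ell)\ \text{ and }\ u=v\bigr)
\quad\text{or}\quad
\bigl(i\not\equiv j\ (\mathrm{mod}\ \ell)\ \text{ and }\ \{u,v\}\in E(G)\bigr)\,.
\]
For $A\subseteq B$, let $G_A$ be the graph on $[k]\times V(G)$ in which $(i,u)$ and $(j,v)$ are adjacent if either $\{i,j\}\in D$, or $\{i,j\}\in A$ and the two vertices are compatible.

\begin{theorem}[Theorem~\ref{thm:intuitive} restated]\label{thm:identity}
For every graph property $\Phi$,
\begin{equation}\label{eq:identity}
\sum_{A\subseteq B}(-1)^{\#A}\cdot\Ind(\Phi,k,G_A)=\sigma(D)\cdot\ell!\cdot\Clq(\ell,G)\,.
\end{equation}
\end{theorem}

\begin{proof}
The left-hand side is the sum, over all $k$-element sets $S\subseteq[k]\times V(G)$, of
\[
w(S):=\sum_{A\subseteq B}(-1)^{\#A}\,\Phi(G_A[S])\,.
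\]
Call $S$ \emph{good} if for every $\{i,j\}\in B$ it contains a compatible pair $(i,u),(j,v)$. If this fails for some $\{i,j\}$, then toggling $\{i,j\}$ in $A$ changes the sign and leaves $G_A[S]$ unchanged. Hence $w(S)=0$.

Let $S$ be good. Every $i\in[k]$ lies on an edge of $B$, so $S$ contains a vertex with first coordinate $i$. As $\#S=k$, there is exactly one such vertex $(i,x_i)$. Thus $(i,x_i)$ and $(j,x_j)$ are compatible for all $\{i,j\}\in B$. It follows that $G_A[S]\cong D\cup A$ for every $A$, and so $w(S)=\sigma(D)$.

It remains to count the good sets. Since $\ell\le m$, every residue modulo $\ell$ occurs in both $L$ and $R$. Compatibility for equal residues therefore says that $x_i=v_{i\bmod\ell}$ for some vertices $v_0,\dots,v_{\ell-1}$ of $G$. Compatibility for distinct residues says that these vertices are pairwise adjacent. So the good sets are in bijection with the $\ell!\cdot\Clq(\ell,G)$ ordered $\ell$-cliques of $G$.
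\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\Phi$ be a graph property and let $\mathcal M$ be the set of all $m$ for which some base $D$ on $[2m]$ has $\sigma(D)\neq0$. If $\mathcal M$ is dense, then the conclusions of Theorem~\ref{thm:main} hold for $\Phi$.
\end{corollary}

\begin{proof}
Given $G$ and $\ell\ge1$, find the least $m\ge\ell$ in $\mathcal M$ and a base $D$ with $\sigma(D)\neq0$ by exhaustive search, which does not depend on $G$. Evaluate the left-hand side of~\eqref{eq:identity} with $2^{m^2}$ oracle queries and divide by $\sigma(D)\cdot\ell!$. This yields $\Clq(\ell,G)$. Each query has $kn$ vertices and parameter $k=2m\le 2c\ell$, so $\Ind(\Phi)$ is $\W$-hard.

Since $k=\Theta(\ell)$, answering each query in time $f(k)\cdot(kn)^{o(k)}$ gives a total time of $f'(\ell)\cdot n^{o(\ell)}$ for a computable $f'$. Theorem~\ref{thm:eth} then shows that ETH fails.
\end{proof}

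\section{Monotone properties}\label{sec:mono}

It remains to find a suitable base. The argument goes back to Rivest and Vuillemin~\cite{RV}, and we give it in full.

\begin{lemma}\label{lem:odd}
Let $m$ be a power of two and let $k=2m$. If a monotone property $\Phi$ holds on the edgeless graph with $k$ vertices and fails on $K_k$, then $\sigma(D)$ is odd for some base $D$.
\end{lemma}

\begin{proof}
For a divisor $d$ of $k$, let $H_d$ be the graph on $[k]$ that joins distinct vertices if they are congruent modulo $d$. It consists of $d$ disjoint cliques of equal size. Since $H_1$ is complete and $H_k$ is edgeless, there is a power of two $d\le m$ with $\Phi(H_d)=0$ and $\Phi(H_{2d})=1$. Put $D:=H_d\setminus B$. Removing $B$ cuts each clique of $H_d$ in half, so $D\cong H_{2d}$ and $\Phi(D)=1$. On the other hand $D\cup B\supseteq H_d$, so $\Phi(D\cup B)=0$ by monotonicity.

Let the group $\mathbb Z_m\times\mathbb Z_m$ act on $[k]$ by shifting $L$ and $R$ cyclically and independently. The action is transitive on $B$, and it preserves $D$ because $d$ divides $m$. Hence it permutes the family
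\[
\mathcal F:=\{A\subseteq B\mid\Phi(D\cup A)=1\}\,.
\]
Orbit sizes divide $m^2$, so each is $1$ or even. By transitivity the only invariant subsets of $B$ are $\emptyset$ and $B$, and of these only $\emptyset$ lies in $\mathcal F$. Thus $\#\mathcal F$ is odd, and so is $\sigma(D)=\sum_{A\in\mathcal F}(-1)^{\#A}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:odd}, the set $\mathcal M$ contains all sufficiently large powers of two. It is therefore dense, and Corollary~\ref{cor:criterion} applies.
\end{proof}

\begin{remark}
The results of~\cite{CN,DMW25} apply to every $k$ for which the monotone property $\Phi$ is non-constant on $k$-vertex graphs. Theorem~\ref{thm:main} does not need this, but it takes only two additions. Let $m$ be a power of two with $2m\le k$, keep $L$, $R$ and $B$, and put $X:=[k]\setminus[2m]$.

First, let $G_A$ have vertex set $([2m]\times V(G))\cup X$, with each $x\in X$ joined to the copies of $V(G)$ and to the rest of $X$ as $D$ prescribes. In~\eqref{eq:identity}, sum also over all sets $Y\subseteq X$ of deleted vertices, with sign $(-1)^{\#Y}$. This cancels every $S$ that does not contain $X$, and the rest of the proof is unchanged.

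Second, find $D$ by induction on $k$, again following~\cite{RV}. The case $k=2m$ is Lemma~\ref{lem:odd}. For $k>2m$, if $\Phi$ stays non-constant when the vertex $k-1$ is fixed to be isolated, or fixed to be universal, apply the induction hypothesis to that restriction. Otherwise $\Phi$ holds on all $k$-vertex graphs with an isolated vertex and fails on all those with a universal vertex. The clique $D$ on $[k]\setminus L$ then has $\Phi(D)=1$ and $\Phi(D\cup B)=0$, and the same orbit count shows that $\sigma(D)$ is odd.

With $m$ maximal, this counts cliques of size $m>k/4$ using queries with parameter $k$.
\end{remark}

\section{Non-monotone properties}\label{sec:nonmono}

Corollary~\ref{cor:criterion} does not assume monotonicity. For the properties in Theorem~\ref{thm:nonmono}, a base can be found without any group action.

\begin{lemma}\label{lem:mod}
Let $\Phi=\Mod[q,\mathcal Q]$ with $\emptyset\neq\mathcal Q\subsetneq[q]$. For every $m\ge q$ there is a base $D$ with $\sigma(D)\neq0$.
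\end{lemma}

\begin{proof}
Let $\varphi:\mathbb Z_q\to\{0,1\}$ be the indicator function of $\mathcal Q$. For $\psi:\mathbb Z_q\to\mathbb Z$ put $(\Delta\psi)(x):=\psi(x)-\psi(x+1)$. A base $D$ with $d$ edges satisfies
\[
\sigma(D)=\sum_{j=0}^{m^2}(-1)^j\binom{m^2}{j}\varphi(d+j)=(\Delta^{m^2}\varphi)(d)\,.
\]
If $\psi$ is non-constant, then $\Delta\psi$ is non-zero and its values sum to zero, so it is non-constant too. Hence $\Delta^{m^2}\varphi$ is non-zero at some $d\in[q]$. Let $D$ be a star with $d$ edges inside $L$.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $\Phi=\Iso[F]$ for a connected graph $F$. For every $m=t\cdot\#V(F)$ with $t\ge1$ there is a base $D$ with $\sigma(D)\neq0$.
\end{lemma}

\begin{proof}
Let $D$ consist of $t$ disjoint copies of $F$ on $L$ and a clique on $R$. Partition $B$ into the sets $B_1,\dots,B_t$ of edges leaving the respective copies. If $A$ misses some $B_s$, then that copy is a component of $D\cup A$. If $A$ meets every $B_s$, then $D\cup A$ is connected and has more vertices than $F$. So $\Phi(D\cup A)=0$ exactly when $A$ meets every $B_s$, and
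\[
\sigma(D)=\sum_{A\subseteq B}(-1)^{\#A}-\prod_{s=1}^{t}\ \sum_{\emptyset\neq A_s\subseteq B_s}(-1)^{\#A_s}=-(-1)^t\,.\qedhere
\]
\end{proof}

In both cases $\mathcal M$ is dense, so Corollary~\ref{cor:criterion} gives Theorem~\ref{thm:nonmono}.

\section{Conclusion and future work}

The hardness of $\Ind(\Phi)$ for monotone properties comes down to one cancellation and one parity count. Monotonicity is used only once, to pass from $H_d$ to $D\cup B$. Our argument says nothing about the Euler characteristic of the full graph complex, which Roth and Schmitt ask about at the end of~\cite{RS}. It would be interesting to know whether the group action in Lemma~\ref{lem:odd} can be avoided, as it can in Section~\ref{sec:nonmono}.

\end{document}
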